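# A version of Springer's theorem for cubic forms over henselian fields

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $k$ be a field. A quadratic form over $k$ with a nontrivial zero in an extension of odd degree has one in $k$ (Springer [S1]). By the theorem of Amer [A] and Brumer [B], the same holds for a pair of quadratic forms. Colliot-Thélène and Levine [CL] extended the Amer–Brumer theorem to forms of any degree, with zero-cycles of degree 1 in place of rational points.

For a single cubic form, the Cassels–Swinnerton-Dyer conjecture asserts that a zero-cycle of degree 1 forces a rational point. Alexeev and Schreieder [AS] proved this in four variables, building on work of Coray [C] and Voisin [V]. In any number of variables, Coray [C] showed that the conjecture passes from the residue field to a complete discretely valued field.

**This note does not settle the conjecture.** It proves a local statement: the conjecture holds over a henselian valued field if and only if it holds over the residue field (Theorem 2). There is no hypothesis on the value group, the characteristics or the defect.

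The defect is the point at issue. A henselian field of residue characteristic $p$ may have extensions of degree $p$ that change neither the value group nor the residue field. For $p\neq 3$ these have degree prime to 3, so they are a possible source of counterexamples. Anisotropic quartic forms do acquire zeros in such extensions (Remark 2). We show that cubic forms do not (Theorem 1). As a by-product, Springer's formula [S2] for the largest dimension of an anisotropic cubic form extends to all henselian fields of residue characteristic different from 3.

The norm and the residue forms used below are classical in the discrete case [S2], [C]. Diagonal forms of higher degree over henselian fields are studied in [M] and [P]. For tame fields, invariance under immediate extensions is known for arbitrary equations [K].

For an extension $L/K$ and a form $f$ on a $K$-vector space $V$, we write $f_L$ for the induced form on $V_L=V\otimes_K L$. Vector spaces are finite-dimensional.

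## 2. Norm and residue forms

**Definition 1.** A cubic form over a field $F$ *has index 1* if it is isotropic over a finite extension of degree prime to 3. Equivalently, its projective hypersurface has a zero-cycle of degree 1. The field $F$ *satisfies* $\mathrm{CS}_n$ if every cubic form of index 1 in at most $n$ variables over $F$ is isotropic.

Every field satisfies $\mathrm{CS}_4$ [AS, Theorem 1.2]. That theorem is stated for exactly four variables, and it implies the smaller cases. Indeed, if $g$ is anisotropic over $F$, then $g+tX^3$, with $X$ a new variable, is anisotropic over $F((t))$. Theorem 2 needs only $\mathrm{CS}_3$, which goes back to Poincaré.

For a cubic form $f$ on $V$, define $f'$ and $f''$ by
$$f(x+Ty)=f(x)+Tf'(x,y)+T^2f'(y,x)+T^3f(y),$$
$$f''(x,y,z)=f'(x+y,z)-f'(x,z)-f'(y,z).$$
Then $f'(x,y)$ is quadratic in $x$ and linear in $y$, and $f'(x,x)=3f(x)$. The form $f''$ is symmetric and trilinear. In every characteristic,
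$$f\Big(\sum a_ix_i\Big)=\sum_i a_i^3f(x_i)+\sum_{i\ne j}a_i^2a_jf'(x_i,x_j)+\sum_{i<j<l}a_ia_ja_lf''(x_i,x_j,x_l).\tag{1}$$

From now on, $K$ is a field with a henselian valuation $v$, value group $\Gamma$ and residue field $k$. The unique extension of $v$ to an algebraic extension is also written $v$. Let $f$ be an **anisotropic** cubic form on a $K$-vector space $V$, and put
$$w(x)=\tfrac13\,v(f(x))\in\tfrac13\Gamma\cup\{\infty\}.$$
Then $w(ax)=v(a)+w(x)$ for $a\in K$, and $w(x)=\infty$ only for $x=0$.

**Lemma 1.** *For $x,y,z\in V$ we have:*

*(a) $v(f'(x,y))\ge 2w(x)+w(y)$;*

*(b) $w(x+y)\ge\min(w(x),w(y))$;*

*(c) $v(f''(x,y,z))\ge 2\min(w(x),w(y))+w(z)$.*

*Proof.* If $x$ and $y$ are linearly dependent, (a) follows from $f'(x,x)=3f(x)$. Otherwise $f(x+Ty)$ is a cubic polynomial with no root in $K$, so it is irreducible. Since $K$ is henselian, its three roots have the same valuation, namely $w(x)-w(y)$. The coefficient $f'(x,y)$ of $T$ is $f(y)$ times the second symmetric function of the roots. This gives (a).

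Part (b) follows from (a) by expanding $f(x+y)$. Part (c) follows from (a), (b) and the definition of $f''$. ∎

A family of nonzero vectors $e_i$ is called *orthogonal* if
$$w\Big(\sum a_ie_i\Big)=\min_i\big(v(a_i)+w(e_i)\big)\quad\text{for all }a_i\in K.$$
Such a family is linearly independent.

**Definition 2.** Fix a set $R$ of representatives of $\frac13\Gamma/\Gamma$. For $\gamma\in R$, consider the $k$-vector space
$$V_\gamma=\{x: w(x)\ge\gamma\}\,/\,\{x: w(x)>\gamma\}.$$
Choose vectors $e_i$, $i\in I_\gamma$, lifting a basis of $V_\gamma$. They are linearly independent over $K$, so $I_\gamma$ is finite. Choose $\pi_\gamma\in K$ of valuation $3\gamma$. By (1) and Lemma 1, the form
$$\pi_\gamma^{-1}f\Big(\sum_{i\in I_\gamma}X_ie_i\Big)$$
has integral coefficients. Its reduction $f_\gamma$ is a *residue form* of $f$.

We write $I$ for the disjoint union of the sets $I_\gamma$, and $V'\subset V$ for the span of the $e_i$, $i\in I$.

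**Lemma 2.**

*(a) Each $f_\gamma$ is anisotropic over $k$.*

*(b) The family $(e_i)_{i\in I}$ is orthogonal. In particular, $\sum_\gamma\dim_kV_\gamma=\dim_KV'\le\dim_KV$.*

*(c) Every nonzero $x\in V$ can be written $x=x'+y$, with $x'\in V'$ and $w(y)>w(x)=w(x')$.*

*Proof.* Let $a_i$, $i\in I_\gamma$, be integral elements of $K$, at least one of them a unit. Then $\sum a_ie_i$ has nonzero class in $V_\gamma$, so $\pi_\gamma^{-1}f(\sum a_ie_i)$ is a unit. This proves (a).

For (b), take $a_i\in K$, almost all zero but not all zero, and let $\mu=\min(v(a_i)+w(e_i))$. The indices attaining $\mu$ have values $w(e_i)$ that are congruent modulo $\Gamma$. They therefore lie in a single $I_\gamma$, and the corresponding $a_i$ have the same valuation. After division by one of these $a_i$, the vector $\sum a_ie_i$ has nonzero class in $V_\gamma$. Hence $w(\sum a_ie_i)=\mu$.

For (c), rescale $x$ so that $w(x)=\gamma\in R$, and expand its class in the chosen basis of $V_\gamma$. ∎

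An extension of valued fields is *immediate* if it changes neither the value group nor the residue field. It need not be algebraic.

Call a valued extension $L/K$ *admissible* if it is immediate, or finite of degree prime to 3. Write $\Gamma_L$ for its value group and $\ell$ for its residue field. For $L/K$ finite, Ostrowski's formula [EP, §3.3] reads
$$[L:K]=[\Gamma_L:\Gamma]\,[\ell:k]\,\delta,\tag{2}$$
where the defect $\delta$ is a power of the characteristic exponent of $k$. So every admissible extension satisfies
$$\Gamma_L\cap\tfrac13\Gamma=\Gamma.\tag{3}$$

**Lemma 3.** *Let $L/K$ be admissible. Let $x_1,\dots,x_s\in V$ be nonzero, not necessarily independent, and let $a_1,\dots,a_s\in L^\times$. Put $\mu_i=v(a_i)+w(x_i)$ and $\mu=\min\mu_i$. Then*
$$v\Big(f_L\Big(\sum_i a_ix_i\Big)-f_L\Big(\sum_{\mu_i=\mu}a_ix_i\Big)\Big)>3\mu.$$

*Proof.* We show that each term of (1) involving an index with $\mu_i>\mu$ has valuation greater than $3\mu$. For the first two sums, this follows from the definition of $w$ and Lemma 1(a). For the third sum, the symmetry of $f''$ reduces us to proving, for all $i,j,l$,
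$$v\big(a_ia_ja_lf''(x_i,x_j,x_l)\big)\ge2\min(\mu_i,\mu_j)+\mu_l.\tag{4}$$

Suppose $L/K$ is immediate. Replace $a_i,a_j,a_l$ by elements of $K$ with the same valuations, and apply Lemma 1(c).

Suppose $L/K$ is finite of degree prime to 3. Let $U$ be the span of $x_i,x_j,x_l$. Since $K$ satisfies $\mathrm{CS}_3$, the form $f_L$ is anisotropic on $U_L$. The field $L$ is henselian, so Lemma 1(c) applies over $L$ to the vectors $a_ix_i$, $a_jx_j$, $a_lx_l$ of $U_L$. This gives (4). ∎

**Lemma 4.** *Let $L/K$ be admissible, and suppose that every $f_\gamma$ remains anisotropic over $\ell$. Then, for all $a_i\in L$,*
$$v\Big(f_L\Big(\sum_{i\in I}a_ie_i\Big)\Big)=3\min_i\big(v(a_i)+w(e_i)\big).$$
*In particular, $f_L$ is anisotropic on $V'_L$.*

*Proof.* We may assume that the minimum $\mu$ is finite. By (3), the indices attaining $\mu$ lie in a single $I_\gamma$, so the corresponding $a_i$ have the same valuation. Let $a$ be one of them. The element
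$$a^{-3}\pi_\gamma^{-1}f_L\Big(\sum_{v(a_i)+w(e_i)=\mu}a_ie_i\Big)$$
is integral. Its residue is the value of $f_\gamma$ at a nonzero vector over $\ell$, so it is a unit. Since $v(a^3\pi_\gamma)=3\mu$, the result follows from Lemma 3. ∎

## 3. Immediate extensions

For a general function $w$ with the formal properties of a norm, $V'$ can be smaller than $V$. This happens when $V$ is a proper finite immediate extension of $K$ and $w=v$. When $w$ comes from a cubic form and 3 is a unit, the polar forms rule this out.

**Theorem 1.** *Let $K$ be a henselian field with $\operatorname{char}k\ne3$, and let $f$ be an anisotropic cubic form on $V$.*

*(a) The space $V$ has an orthogonal basis, and $V'=V$. Thus $\dim_KV=\sum_\gamma\dim_kV_\gamma$.*

*(b) The form $f$ remains anisotropic over every immediate extension of $K$.*

*Proof.* Let $e\in V$ be nonzero, and consider the linear form
$$\lambda(y)=\frac{f'(e,y)}{3f(e)}.$$
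We have $\lambda(e)=1$. Since $v(3)=0$, Lemma 1(a) gives $v(\lambda(y))\ge w(y)-w(e)$, that is,
$$w(\lambda(y)e)\ge w(y).$$

Write $y=\lambda(y)e+u$ with $u\in\ker\lambda$. Lemma 1(b) gives $w(u)\ge w(y)$. A second application gives
$$w(y)=\min\big(w(\lambda(y)e),\,w(u)\big).$$
By induction on the dimension, $\ker\lambda$ has an orthogonal basis. Together with $e$, it forms an orthogonal basis of $V$.

Rescale this basis so that its values under $w$ lie in $R$. The basis vectors of value $\gamma$ have linearly independent classes in $V_\gamma$. Hence $\dim V\le\sum\dim V_\gamma$, and Lemma 2(b) gives (a).

An immediate extension has residue field $k$, so (b) follows from (a), Lemma 2(a) and Lemma 4. ∎

For a field $F$, let $u_3(F)$ be the supremum of the dimensions of anisotropic cubic forms over $F$.

**Corollary 1.** *If $K$ is henselian and $\operatorname{char}k\ne3$, then*
$$u_3(K)=[\Gamma:3\Gamma]\cdot u_3(k)\quad\text{in }\mathbb N\cup\{\infty\}.$$

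*Proof.* The inequality $\le$ follows from Theorem 1(a) and Lemma 2(a).

Conversely, let $g$ be an integral lift of an anisotropic cubic form over $k$. Then $v(g(x))\in3\Gamma$ for all $x\neq0$. Choose $t_1,\dots,t_s\in K^\times$ whose valuations are distinct modulo $3\Gamma$. The form $\sum_j t_j\,g(x^{(j)})$, in $s$ disjoint sets of variables, is anisotropic, because its nonzero summands have distinct valuations. ∎

## 4. Zero-cycles of degree 1

We now allow every residue characteristic. In characteristic 3 the equality $V'=V$ can fail. In that case, however, extensions of degree prime to 3 have no defect, and we can use an orthogonal basis of the extension.

**Theorem 2.** *Let $K$ be any henselian valued field, with residue field $k$. An anisotropic cubic form $f$ over $K$ has index 1 if and only if one of its residue forms has index 1 over $k$.*

*In particular, for every $n$, the field $K$ satisfies $\mathrm{CS}_n$ if and only if $k$ does.*

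*Proof.* *Suppose first that no residue form has index 1.* Let $L/K$ be finite of degree prime to 3. By (2), the degree $[\ell:k]$ is prime to 3. So every $f_\gamma$ is anisotropic over $\ell$, and Lemma 4 applies. If $\operatorname{char}k\ne3$, then $V'=V$ by Theorem 1, and $f_L$ is anisotropic.

Assume that $\operatorname{char}k=3$. Then $\delta=1$ in (2). Take the products of lifts of a basis of $\ell/k$ with elements whose valuations represent $\Gamma_L/\Gamma$. These products form a $K$-basis $(u_j)$ of $L$ such that
$$v\Big(\sum_j c_ju_j\Big)=\min_j\big(v(c_j)+v(u_j)\big)\quad\text{for all }c_j\in K.\tag{5}$$

Let $x\in V_L$ be nonzero. Write $x=\sum_ju_jx_j$ with $x_j\in V$, omitting the terms with $x_j=0$. Put
$$\mu=\min_j\big(v(u_j)+w(x_j)\big).$$
By Lemma 2(b) and (c), we can write $x_j=\sum_ic_{ij}e_i+y_j$ with $c_{ij}\in K$ and
$$w(y_j)>w(x_j)=\min_i\big(v(c_{ij})+w(e_i)\big).$$
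Set $a_i=\sum_jc_{ij}u_j$. Then
$$x=\sum_ia_ie_i+\sum_ju_jy_j .$$
Formula (5) gives $\min_i(v(a_i)+w(e_i))=\mu$. On the other hand, $v(u_j)+w(y_j)>\mu$ for every $j$.

Apply Lemma 3 to this expression for $x$ and to $\sum a_ie_i$, omitting zero terms. The two sums have the same terms of minimal value, so
$$v\Big(f_L(x)-f_L\Big(\sum a_ie_i\Big)\Big)>3\mu .$$
Lemma 4 now gives $v(f_L(x))=3\mu$. Thus $f_L$ is anisotropic in this case too, and $f$ does not have index 1.

*Suppose now that some $f_\gamma$ has a nontrivial zero $\bar a$ over an extension $\ell/k$ of degree prime to 3.* Write $\ell/k$ as a tower of simple extensions and lift the successive minimal polynomials. This gives an extension $L/K$ of degree $[\ell:k]$ with residue field $\ell$. We claim that $f_L$ is isotropic.

Assume that it is not. Then Lemma 1 applies over $L$, and $w$ extends to $V_L$. Lift $\bar a$ to a vector $u=\sum_{i\in I_\gamma}a_ie_i$ with integral coefficients. Since $f_\gamma(\bar a)=0$, we have $w(u)>\gamma$. By Lemma 1, the elements
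$$f'(e_i,u),\qquad f''(e_i,e_j,u),\qquad f'(u,e_i),\qquad f(u)\qquad(i,j\in I_\gamma)$$
all have valuation greater than $3\gamma$. Reducing (1), we obtain the polynomial identity
$$f_\gamma(X+T\bar a)=f_\gamma(X).\tag{6}$$
We deduce that $f_\gamma$ is isotropic over $k$, contrary to Lemma 2(a).

If $\operatorname{char}k\ne3$, consider the condition that $f_\gamma'(X,b)$ vanish identically in $X$. This is a linear system in $b$ with coefficients in $k$. By (6) it has a nonzero solution over $\ell$, so it has a nonzero solution $b$ over $k$. Then $3f_\gamma(b)=f_\gamma'(b,b)=0$.

If $\operatorname{char}k=3$, then $\ell/k$ is separable. Over a separable closure of $k$, the vectors $b$ satisfying $f_\gamma(X+Tb)=f_\gamma(X)$ form a Galois-stable vector space, which is nonzero by (6). By Galois descent it contains a nonzero vector $b$ defined over $k$. Setting $X=0$ and $T=1$ gives $f_\gamma(b)=0$.

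This proves the first assertion.

For the second, let $f$ be a counterexample to $\mathrm{CS}_n$ over $K$. Its residue forms are anisotropic, have at most $n$ variables, and one of them has index 1. So $k$ does not satisfy $\mathrm{CS}_n$. Conversely, let $g$ be a counterexample over $k$. An integral lift of $g$ is anisotropic and has $g$ as a residue form, so it is a counterexample over $K$. ∎

**Corollary 2.** *Let $K$ be a henselian field such that every cubic form in five variables over its residue field is isotropic. Then the Cassels–Swinnerton-Dyer conjecture holds over $K$ in every number of variables. This applies when the residue field is $C_1$ or real closed.*

*Proof.* The residue field satisfies $\mathrm{CS}_4$ by [AS], and hence $\mathrm{CS}_n$ for all $n$. Apply Theorem 2. ∎

**Corollary 3.** *Let $k_0$ be a field. Let $F/k_0$ be finitely generated of transcendence degree $r$, and let $f$ be a cubic form of index 1 over $F$. Suppose that the conjecture holds over all finitely generated extensions of $k_0$ of transcendence degree less than $r$. Then $f$ is isotropic over the henselization of $F$ at every nontrivial valuation that is trivial on $k_0$.*

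*The hypothesis on $k_0$ and $r$ is satisfied when $k_0$ is algebraically closed, of any characteristic, and $r=2$.*

*Proof.* The residue field of such a valuation has transcendence degree less than $r$ over $k_0$. A counterexample over it would already be a counterexample over a subfield finitely generated over $k_0$. So the conjecture holds over the residue field, and by Theorem 2 it holds over the henselization. The form $f$ still has index 1 there.

The last statement follows from Tsen's theorem and $\mathrm{CS}_3$. ∎

**Remark 1.** Theorem 1 fails in residue characteristic 3. For a prime $p$, let $K_0$ be the perfect closure of $\overline{\mathbb F}_p((t))$. A root $\theta$ of $T^p-T-t^{-1}$ generates an immediate extension $L_0/K_0$ of degree $p$; this is the classical example of defect. For $p=3$, the binary form $X^3-XY^2-t^{-1}Y^3$ is anisotropic over $K_0$ and isotropic over $L_0$.

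**Remark 2.** Theorem 1(b) has no analogue for quartic forms in any residue characteristic $p>0$. Keep the notation of Remark 1. The closed point
$$(1:\theta:\dots:\theta^p)\in\mathbb P^p_{K_0}$$
is a hyperplane section of the rational normal curve. It is therefore the common zero locus of quadratic forms $q_1,\dots,q_s$ over $K_0$.

Let $K=K_0((t_1))\cdots((t_s))$, with the composite valuation. This field is henselian, and $L=K(\theta)$ is an immediate extension of degree $p$. The valuations of the $t_i$ are distinct modulo $2\Gamma$. So the quartic form
$$t_1q_1^2+\dots+t_sq_s^2$$
vanishes at a vector over $K$ only if all the $q_i$ do. It is thus anisotropic over $K$ and isotropic over $L$.
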